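\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1:} }{\hfill$\square$\medskip}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\E}{{\rm E}}
\newcommand{\La}{{\rm La}}

\begin{document}
\title{On families of subsets without a long crown}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\La(n,P)$ be the largest size of a family of subsets of $[n]$ that does
not contain $P$ as a weak subposet, and let $M=\binom{n}{\lfloor n/2\rfloor}$.
Lu proved that $\La(n,P)=(1+o(1))M$ for every fixed poset of height $2$ with a
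partite representation. We extend this theorem to posets that grow with $n$.
Suppose that a connected poset $P$ is obtained from a fixed poset with a partite
representation by attaching a bounded number of fences, each longer than a
constant but otherwise of arbitrary length. Then
\[
\La(n,P)=(1+o(1))\frac{n}{n-\log_2|P|}\,M
\]
whenever $n-\log_2|P|\gg\sqrt n$. For larger $P$ the answer has order $2^n$.
In particular, for $t\ge6$ the middle level is asymptotically optimal for the
crown $\Oh_{2t}$ if and only if $t=2^{o(n)}$.
\end{abstract}

\section{Introduction}

How many subsets of $[n]:=\{1,\ldots,n\}$ can one choose without creating a given
poset? The first answer of this kind is due to Sperner \cite{Spe}: a largest
antichain has $M:=\binom{n}{\lfloor n/2\rfloor}$ members.

A poset $P$ is a (weak) {\em subposet} of a poset $\K$ if some injection
$f\colon P\to\K$ satisfies $f(x)<f(y)$ whenever $x<y$. A family
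$\F\subseteq2^{[n]}$, ordered by inclusion, is {\em $P$-free} if $P$ is not a
subposet of it, and $\La(n,P)$ is the largest size of such a family. The
{\em comparability graph} of a poset joins every two distinct comparable
elements. Connectivity and components of a poset refer to this graph.
We write $\log$ for $\log_2$.

Erd\H{o}s \cite{Erdos45} determined $\La(n,P)$ for chains, Katona and Tarj\'an
\cite{KatTar} posed the general problem, and Bukh \cite{Buk} found the
asymptotics for all tree posets. Bukh and Griggs--Lu \cite{GriLu} conjectured that
a union of consecutive middle levels is asymptotically optimal for every fixed
$P$. This was disproved by Ellis, Ivan and Leader \cite{EIL}, and Tompkins
\cite{Tom} recently showed that it fails even for the diamond.

The {\em crown} $\Oh_{2t}$ is the poset of height $2$ whose Hasse diagram is a
cycle with $2t$ vertices. De Bonis, Katona and Swanepoel \cite{DKS} showed that two
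middle levels are optimal for $\Oh_4$. For fixed $t$, the estimate
$\La(n,\Oh_{2t})=(1+o(1))M$ was proved by Griggs and Lu \cite{GriLu} for even
$t\ge4$ and by Lu \cite{Lu} for odd $t\ge7$. Lu deduced it from a general
theorem: the same estimate holds for every fixed poset of height $2$ with a
partite representation in the sense of Conlon \cite{Con}.

These results require the forbidden poset to be fixed. The closest result we know
for growing structures is due to Galliano and Kang \cite{GalKan}: a
family all of whose components have $2^{o(n/\log n)}$ members has size at most
$(1+o(1))M$. It gives no upper bound for crowns, since a crown-free family may be
connected. We determine the asymptotics for crowns of almost the full range of lengths.

\begin{theorem}\label{crown}
Let $t=t(n)$ satisfy $t=4$ or $t\ge6$, and suppose that
$(n-\log t)/\sqrt n\to\infty$. Then
\[
\La(n,\Oh_{2t})=(1+o(1))\frac{n}{n-\log t}\,M.
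\]
If $n-\log t\le C\sqrt n$ for a constant $C$, then
$\La(n,\Oh_{2t})=\Theta(2^n)$.
\end{theorem}

For example, a family of size $(2+\epsilon)M$ contains $\Oh_{2t}$ for every $t$
with $6\le t\le2^{n/2}$ when $n$ is large, and the constant $2$ is best possible.

Theorem \ref{crown} follows from an extension of Lu's general theorem.
A {\em bipartite poset} has its elements divided into {\em lower} and {\em upper}
ones, so that $x<y$ only if $x$ is lower and $y$ is upper. We identify it with its
Hasse diagram. One bipartite poset {\em contains} another if it has the other as a
subgraph with the two sides preserved. Let $\Lambda(k,s)$ be the bipartite poset
whose upper elements are the points of $[s]^k$ and whose lower elements are the
axis-parallel lines, each line being below its points. Equivalently, it consists of
the edges of the complete $k$-partite $k$-uniform hypergraph with parts of size $s$,
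together with their $(k-1)$-subsets.

\begin{definition}
Let $k\ge2$. A nonempty bipartite poset $P_0$ has a {\em $k$-partite representation} if it is
contained in $\Lambda(k,s)$ for some $s$. An {\em ear} is a path whose two ends lie
in $P_0$ and may coincide, whose other vertices are new, and whose vertices are
alternately lower and upper. We write $\Pa_r=\Pa_r(P_0,k)$ for the class of posets
obtained from $P_0$ by adding at most $r$ internally disjoint ears, each with at
least $2k+22$ edges.
\end{definition}

For posets of height $2$, the first part is equivalent to the definition in
\cite{Con,Lu}. Our main theorem is the following.

\begin{theorem}\label{main}
Fix a bipartite poset $P_0$ with a $k$-partite representation and an integer
$r\ge0$. Let $P=P(n)\in\Pa_r$ have height $2$, and put $m=n-\log|P|$.
If $m/\sqrt n\to\infty$, then
\[
\La(n,P)\le(1+o(1))\frac nm\,M,
\]
and equality holds if $P$ is connected. If $P$ is connected and $m\le C\sqrt n$
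for a constant $C$, then $\La(n,P)=\Theta(2^n)$.
\end{theorem}

The case $r=0$ is Lu's theorem. Taking $P_0$ to be a single element and $r=1$ gives
Theorem \ref{crown} for $t\ge13$. The remaining values of $t$ are covered by $r=0$,
since Conlon \cite{Con} proved that $\Oh_{2t}$ has a partite representation for $t=4$
and $t\ge6$. Taking $P_0$ to be an antichain covers every bipartite subdivision of a
fixed connected graph in which each edge becomes a path of length at least $26$.
The paths may have very different lengths: one bounded, another about $\log n$, a third
exponential in $n$. Only the total number of elements affects the answer.

For connected $P\in\Pa_r$, the asymptotic formula applies exactly when
$\La(n,P)=o(2^n)$. Beyond that range we obtain only the order of magnitude. The
theorem says nothing about $\Oh_6$ or $\Oh_{10}$, which have no partite representation.

Section 2 proves two embedding results, one for dense subgraphs of the hypercube and one for
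posets that expand. In Section 3 we split a $P$-free family into mutually incomparable
expanders, estimate how often a random chain meets each of them, and give a
matching construction.

\section{Tur\'an problems on hypercubes and expanders}

\subsection{Dense subgraphs of a layer}

Let $Q_d$ be the hypercube on the subsets of $[d]$. The {\em direction} of an edge is
the element in which its ends differ. An {\em $\epsilon$-dense layer of dimension $d$} is
a nonempty subgraph of $Q_d$, not necessarily induced, that lies in two consecutive
levels and has average degree at least $\epsilon d$. We regard it as a bipartite
poset. It may occupy a very small part of these levels.

We write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$. Recall that a graph
of average degree $\delta$ has a subgraph of minimum degree at least $\delta/2$. The
edge-isoperimetric inequality \cite{Har,Hart} says that a set $X$ of vertices of $Q_d$ spans at most
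$\frac12|X|\log|X|$ edges. Equivalently, the set $\partial X$ of edges leaving $X$ satisfies
\begin{equation}\label{iso}
|\partial X|\ge|X|\log(2^d/|X|).
\end{equation}

\begin{lemma}\label{basic}
Let $\Gamma$ be a nonempty subgraph of $Q_d$.
\begin{enumerate}
\item[(a)] If $\Gamma$ has average degree $\delta$, then it has at least $2^\delta$ vertices.
\item[(b)] If $\Gamma$ has minimum degree at least $\delta$, and $X\ne\emptyset$ satisfies
$|X\cup N(X)|\le3|X|$ in $\Gamma$, then $|X\cup N(X)|\ge2^{\delta/3}$.
\item[(c)] If $\Gamma$ has average degree at least $\epsilon d$ and $1\le d'\le d$, then its
intersection with some subcube of dimension $d'$ has average degree at least $\epsilon d'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) restates the isoperimetric inequality. In (b), the set $X\cup N(X)$ spans at
least $\delta|X|/2$ edges, so (a) applies. For (c), some $d'$ directions carry at least a
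fraction $d'/d$ of the edges. The subcubes with these directions partition both those edges
and the vertices of $\Gamma$.
\end{proof}

The next lemma is a form of Conlon's theorem \cite{Con} that assumes only large average
degree. The hypergraphs in its proof are those used in \cite{Con,Lu}.

\begin{lemma}\label{partite}
Given $\epsilon>0$, $k$ and $s$, every $\epsilon$-dense layer of sufficiently large dimension
contains $\Lambda(k,s)$.
\end{lemma}

\begin{proof}
Let the dimension be $d$. Pass to a subgraph $\Gamma$ of minimum degree
$\delta\ge\epsilon d/2$, with lower side $\A$ and upper side $\B$. Counting edges gives
$|\A|\le2|\B|/\epsilon$. For $S\subseteq[d]$, let $H_S$ consist of the $k$-sets $J$
disjoint from $S$ such that $S\cup J\in\B$ is adjacent in $\Gamma$ to
$S\cup J\setminus\{x\}$ for every $x\in J$. Let $H_S^-$ consist of the $(k-1)$-subsets of
members of $H_S$. Since $S\cup J'\in\A$ for every $J'\in H_S^-$, we have
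\[
\sum_S|H_S|\ge|\B|\binom\delta k,\qquad \sum_S|H_S^-|\le|\A|\binom d{k-1}.
\]
Hence $|H_S|\ge cd\,|H_S^-|>0$ for some $S$, where $c=c(\epsilon,k)>0$.

Write $|H_S|=\binom xk$ with real $x\ge k$. Lov\'asz's form of the Kruskal--Katona theorem
\cite[13.31]{Lov} gives $|H_S^-|\ge\binom x{k-1}$. Thus $x\ge cd$ and $|H_S|=\Omega(d^k)$.
By a theorem of Erd\H{o}s \cite{Erdos64}, a $k$-uniform hypergraph on $d$ vertices with
$\Omega(d^k)$ edges contains, for large $d$, a complete $k$-partite hypergraph with parts of size $s$.
Adding $S$ to its edges and their $(k-1)$-subsets gives $\Lambda(k,s)$ in $\Gamma$.
\end{proof}

Lemma \ref{partite} will handle the members of $\Pa_r$ of bounded size. For related representations of
subdivisions, see Axenovich, Martin and Winter \cite{AMW}.

\begin{lemma}\label{ears}
Every $P\in\Pa_r$ has a $k'$-partite representation for some $k'$.
\end{lemma}

\begin{proof}
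Start with $P_0$ in $\Lambda(k,s)$ and add the ears one at a time. We enlarge $s$ when needed
and add new coordinates, which equal $1$ on everything already embedded.

Consider an ear of length $\ell$ with ends $u,v$. If $u$ is a point, put $u^*=u$. If it is a
line, let $u^*$ be an unused point on it. Define $v^*$ in the same way, using a different unused
point if necessary. The points $u^*,v^*$ differ in $e\le k$ coordinates. If $f$ of the two
ends are lines, then $\ell\equiv f\pmod2$, and $j:=(\ell-f)/2-4-e\ge6$.

Take Conlon's representation of $\Oh_{2j}$ on new coordinates. Its points, in cyclic order,
are $z_0,z_1,\ldots,z_j=z_0$, and we may assume $z_0=(1,\ldots,1)$. Add two more coordinates
and follow the points
\[
(u^*,z_0,1,1),\ (u^*,z_0,2,1),\ (u^*,z_1,2,1),\ (u^*,z_1,2,2),\ \ldots,\ (u^*,z_j,2,2).
\]
Then change $u^*$ into $v^*$ one coordinate at a time, and finish with
$(v^*,z_0,1,2)$ and $(v^*,z_0,1,1)$. The $j+4+e$ steps use distinct lines and distinct
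intermediate points. All of these are new, since each is, or contains, a point whose last two
coordinates are not $(1,1)$. The resulting ear has length $2(j+4+e)+f=\ell$.
\end{proof}

To correct the length of a long ear we need two vertices joined by paths of many lengths. The
proof below follows Verstra\"ete \cite{Ver}. It obtains a long cycle from P\'osa rotations
as in \cite{BBDK}. Exponentially long cycles in subgraphs of the cube of large minimum degree were first
found by Long \cite{Long}.

\begin{lemma}\label{adjust}
Every subgraph of $Q_d$ of average degree $\delta\ge48$ has an edge that lies on cycles of all even
lengths between $2d+2$ and $2^{\delta/48}$.
\end{lemma}

\begin{proof}
Pass to a subgraph of minimum degree at least $\delta/2$. Take a breadth-first search tree
with layers $L_0,L_1,\ldots$, and put $B_i=L_0\cup\cdots\cup L_i$. For some $a<d$ we have
$|B_{a+1}|\le2|B_a|$. Then $B_{a+1}$ spans at least $\delta|B_a|/4\ge\delta|B_{a+1}|/8$
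edges, all between consecutive layers. So for some $i\le a$, the set $L_i\cup L_{i+1}$ spans
at least $\delta|L_i\cup L_{i+1}|/16$ edges. It therefore contains a subgraph $H$ of minimum degree at least
$\delta/16\ge3$.

Let $v_1\cdots v_p$ be a longest path in $H$, and let $X$ be the set of last vertices of the
paths obtained from it by rotations fixing $v_1$. P\'osa's lemma \cite{Pos} says that every
vertex of $N(X)$ is next to a vertex of $X$ on the original path. Hence
$X':=X\cup N(X)$ has at most $3|X|$ vertices, and $|X'|\ge2^{\delta/48}$ by Lemma
\ref{basic}(b). Let $v_j$ be the first vertex of the path in $X'$. Every rotation has its pivot
in $X'$, so it preserves the initial segment $v_1\cdots v_j$. Thus $v_j\notin X$, and
$v_j$ has a neighbor $x\in X$. The rotated path ending at $x$ gives a cycle on
$\{v_j,\ldots,v_p\}\supseteq X'$. This cycle has a chord at $x$. Let $\Theta$ be the cycle
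with that chord.

Let $z$ be the deepest common ancestor in the search tree of $V(\Theta)\cap L_i$, at distance
$h$ from $L_i$. Then $1\le h\le d$. Choose a child $z'$ of $z$ whose subtree meets
$V(\Theta)\cap L_i$, and let $A$ be this intersection. Put $B=V(\Theta)\setminus A$. Since $B$
meets both layers, $(A,B)$ is not the bipartition of $\Theta$. By \cite[Lemma 2]{Ver}, a cycle with a chord
has $A$--$B$ paths of every length less than its order, for every nontrivial partition $(A,B)$ other
than a bipartition. Such a path of even length ends in $L_i\setminus A$. It closes to a cycle
by a tree path of length $2h$ that contains $zz'$. This gives all the required lengths.
\end{proof}

\subsection{A lemma on paths in expanders}

Call a poset an {\em $n$-expander} if it has $N\le2^n$ elements, no chain has more than $n+1$
elements, and its comparability graph satisfies $|N(X)|\ge|X|/n^2$ whenever $|X|\le N/2$.
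We use the sublinear expander method of Koml\'os and Szemer\'edi \cite{KS}. The plan of
building a path of nearly the right length from successive balls, and correcting its length afterwards,
comes from Liu and Montgomery \cite{LM}.

\begin{lemma}\label{split}
Suppose that a poset has $N\le2^n$ elements and no chain with more than $n+1$ elements. One can delete
at most $N/n$ elements so that every remaining component is an $n$-expander.
\end{lemma}

\begin{proof}
While some component has a set $X$ violating the expansion condition, delete $N(X)$ and charge
$1/n^2$ to each element of $X$. The component of an element at least halves whenever that element
is charged. So each element is charged at most $n$ times.
\end{proof}

A {\em turn} of a path in a comparability graph is an interior vertex that is above both of its
neighbors on the path, or below both. By transitivity, the ends and the turns form a fence, that is, a path that goes
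alternately up and down. In an $n$-expander, a path with $\tau$ turns has at most $n(\tau+1)$ edges.

A set $X$ is a {\em ball at $v$} if $v\in X$ and every vertex of $X$ is joined to $v$ by a path
of length at most $4n^4$ inside $X$. A ball at $v$ contains a ball at $v$ of every smaller positive size.

\begin{lemma}\label{link}
Fix $q\ge1$ and let $n$ be large. Let $\tau_1,\ldots,\tau_q\ge0$ be integers and put
$T=1+\sum\tau_i$. Let $G$ be the comparability graph of an $n$-expander with $N\ge n^{22+6q}T$
elements. Suppose that $Y,X_1,\ldots,X_{2q}$ are disjoint, $|Y|\le n^{14}$, and $X_i$ is a ball at
$v_i$ of size $n^{14+6q}$. Then $G-Y$ has disjoint paths joining $v_{2i-1}$ to $v_{2i}$, for
$1\le i\le q$, such that the $i$-th path has between $\tau_i$ and $\tau_i+n^5$ turns.
\end{lemma}

\begin{proof}
We begin with two claims about an arbitrary vertex set $Z$.

\smallskip
{\bf Claim a:} If $A$ is nonempty, disjoint from $Z$, and $|A|\ge2n^2|Z|$, then more than $N/2$
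vertices lie within distance $2n^3$ of $A$ in $G-Z$. Consequently, any two such sets are joined in $G-Z$ by a
path of length at most $4n^3$.

Indeed, the neighborhoods of $A$ in $G-Z$ grow by a factor of at least $1+1/(2n^2)$ at each step until they
have more than $N/2$ vertices.

\smallskip
{\bf Claim b:} If $|Z|\le N/(8n^2)$, then $G-Z$ contains a set of any prescribed size at most $N/2$
that is a ball at each of its vertices.

Suppose that more than $N/2$ vertices lie within distance $\rho$ of a set $A$ in $G-Z$. Split $A$ into two
nearly equal parts. More than $N/4$ vertices lie within distance $\rho$ of one part. By Claim a, more
than $N/2$ lie within distance $\rho+2n^3$ of that part. Starting from $A=V(G)\setminus Z$ and
halving at most $n$ times, we find a vertex with more than $N/2$ vertices within distance $2n^4$.
Take the required number of vertices nearest to it.

\smallskip
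The first stage attaches a large private ball to each $v_i$. Put $\sigma_i=n^{14+3(2q+1-i)}$ for $1\le i\le2q+1$, and
shrink $X_i$ to a ball at $v_i$ of size $\sigma_i$. By Claim b there are $n^5$ disjoint sets
$O_j$ of size $2\sigma_1T$, each a ball at all its vertices, that avoid $Y$ and all the $X_i$.

For $i=1,\ldots,2q$ in turn, and for every $j$, we choose a path $R_{ij}$ from $v_i$ to $O_j$ of
length at most $5n^4$ that meets $O_j$ only in its last vertex. We require it to avoid
\[
Z_i=Y\cup\bigcup_{i'>i}X_{i'}\cup\bigcup_{i'<i}\bigcup_{j'}V(R_{i'j'}).
\]
The set $Z_i$ is disjoint from $X_i$, and $|Z_i|\le3\sigma_{i+1}$. So Claim a applies to $X_i$
and $O_j\setminus Z_i$. A shortest path between them, extended inside $X_i$ to $v_i$, is as required.

Choose distinct indices $j(1),\ldots,j(2q)$ uniformly at random. For $i\ne i'$, the path $R_{i,j(i)}$ meets
$O_{j(i')}$ with probability at most $(5n^4+1)/(n^5-1)$. For some choice none of these events occurs.
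After renaming, we have disjoint paths $R_i$ from $v_i$ to a vertex $u_i\in O_i$, and $R_i$ meets
$O_1\cup\cdots\cup O_{2q}$ only in $u_i$. Shrink $O_i$ to a ball at $u_i$ of size $\sigma_iT$.

The second stage builds the required paths in order. Each will have at most $n^7T$ vertices.
While building the $i$-th path, we reserve $Y$, the completed paths, and all $R_j$ and $O_j$ with $j\ge2i$.
We maintain a path $R$ starting at $v_{2i-1}$ and a ball $O$ of size $\sigma_{2i-1}T$ at its last
vertex. Both avoid the reserved vertices, and $O$ meets $R$ only in that last vertex. Initially
$R=R_{2i-1}$ and $O=O_{2i-1}$.

Suppose that $R$ has fewer than $\tau_i$ turns. Claim b gives a ball $O'$ of the same size as $O$,
disjoint from $R$, $O$ and the reserved vertices. The reserved vertices and $V(R)\setminus O$ number at most
$3\sigma_{2i}T$ in total. By Claim a, a shortest $O$--$O'$ path avoiding them has length at most $4n^3$.
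Extend $R$ through $O$ and along this path, and replace $O$ by $O'$. This adds between $1$ and
$5n^4$ edges. Eventually $R$ has between $\tau_i$ and $\tau_i+5n^4$ turns.

Now release $O_{2i}$ from the reserved set. At most $3\sigma_{2i+1}T$ vertices remain to be avoided,
including $V(R)\setminus O$. So Claim a joins $O$ to $O_{2i}$. Extend $R$ through $O$, along a shortest
such path, through $O_{2i}$ to $u_{2i}$, and back along $R_{2i}$. This adds at most $14n^4$ edges
and completes the $i$-th path.
\end{proof}

\subsection{Embedding posets with ears}

An expander connects distant vertices, but its paths have only approximately prescribed lengths.
A dense layer inside it supplies $P_0$, the short ears and the corrections.

\begin{theorem}\label{embed}
Fix $P_0$, $k$, $r\ge0$ and $0<\epsilon\le1$. There are constants $C$ and $K$ such that the following hold for
all $P\in\Pa_r$.
\begin{enumerate}
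\item[$(A_r)$] Let $n$ be sufficiently large, independently of $P$, and let $\K$ be an $n$-expander with
$|\K|\ge n^{22+12r}|P|$. If some $\epsilon$-dense layer of dimension at least $C\log n$ is a
subposet of $\K$, then so is $P$.
\item[$(B_r)$] Every $\epsilon$-dense layer of dimension at least $K\log(2|P|)$ contains $P$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call an ear {\em long} if it has at least $n^7$ edges. If $P$ has no long ear, then $|P|\le n^8$, and
$(A_r)$ for $P$ follows from $(B_r)$. Statement $(B_0)$ follows from Lemma \ref{partite}.
It therefore suffices to prove the next two claims, assuming that $r\ge1$ and that $(B_{r-1})$ holds for every $\epsilon$.

\smallskip
{\bf Claim c:} Statement $(A_r)$ holds when $P$ has a long ear.

We take $C$ large in terms of $P_0,k,r,\epsilon$. By Lemma \ref{basic}(c) we may assume that the layer has
dimension $d=\lceil C\log n\rceil$. Let $\Gamma$ be a subgraph of it with minimum degree at least
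$\epsilon d/2$, and put $d'=\lfloor\epsilon d/8\rfloor$. By Lemma \ref{basic}(c), the intersection
$\Gamma'$ of $\Gamma$ with some subcube of dimension $d'$ has average degree at least $\epsilon d'/2$. Let $I$ be the set
of directions of this subcube. By Lemma \ref{basic}(a), $\Gamma'$ has at least $n^{15}$ vertices.
Hence it remains $(\epsilon/4)$-dense after the deletion of any $n^{14}$ vertices.

Let $P'$ consist of $P_0$ and the ears that are not long. Then $P'\in\Pa_{r-1}$ and $|P'|\le n^8$, so
$\Gamma'$ contains $P'$ by $(B_{r-1})$. For each long ear, Lemma \ref{adjust} gives two vertices of
$\Gamma'$ joined by paths of every odd length between $n$ and $n^6$. Call the union of one path of each
length an {\em adjuster}. It has at most $n^{12}$ vertices. Choosing the adjusters successively, we make them
disjoint from each other and from $P'$. Let $Y$ be the vertex set of $P'$ and the adjusters, so $|Y|\le n^{14}$.

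Consider a long ear with ends $x,y$ in $P'$, and let $u,v$ be the ends of its adjuster. Choose neighbors
$x',y',u',v'$ of these vertices in $\Gamma$. Do this for all long ears, using edges whose directions are distinct
and lie outside $I$. At most $4r$ directions are used. Delete from $\Gamma$ all edges in these
directions and in the directions of $I$. The remaining graph has minimum degree at least $\epsilon d/4$.

Each primed vertex differs from all the other primed vertices, and from all of $Y$, in its own new coordinate.
So the components of the primed vertices in the remaining graph are distinct and avoid $Y$. By Lemma
\ref{basic}(b), the neighborhoods of a primed vertex in this graph at least triple until they have
$2^{\epsilon d/12}\ge n^{14+12r}$ vertices. This takes at most $d$ steps. Thus the primed vertices have
disjoint balls of size $n^{14+12r}$ outside $Y$.

Apply Lemma \ref{link} with two pairs for each long ear, so that $q\le2r$. For an ear of length $\ell$, join $x'$ to $u'$
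with target $0$, and join $v'$ to $y'$ with target $\ell-\lfloor n^6/2\rfloor$. Here $T\le|P|$, so the lemma applies.
Let $t_1,t_2$ be the numbers of turns of the two paths obtained. Using the path of length $j$ in the adjuster, we get
\[
x,\ x',\ldots,u',\ u,\ldots,v,\ v',\ldots,y',\ y.
\]
Every interior vertex of the adjuster path is a turn, and whether its end edges go up or down does
not depend on $j$. So the whole path has $t_1+t_2+j-1+e$ turns, where $0\le e\le6$ does not depend on $j$.

The edges $xx'$ and $yy'$ belong to $\Gamma$. They therefore go up or down exactly as the end edges of the ear do in $P$,
and the number of turns has the parity of $\ell-1$. It follows that $j=\ell-t_1-t_2-e$ is odd. This number equals
$n^6/2+O(n^5)$, so the adjuster has a path of that length. With this choice there are exactly $\ell-1$
turns, and they form the required ear. The ears obtained are internally disjoint, which proves Claim c.

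\smallskip
{\bf Claim d:} Statement $(B_r)$ holds.

Lemmas \ref{partite} and \ref{ears} deal with any finite number of members of $\Pa_r$. So we may assume that $|P|$ is
large. Put $n=\lceil(4/\epsilon)\log|P|\rceil$. If $K$ is large, Lemma \ref{basic}(c) lets us pass to an $\epsilon$-dense layer of dimension $n$,
with $N$ vertices, say. Apply Lemma \ref{split} to this bipartite poset. At most $N$ edges are lost, so
some remaining component $\K$ is an $(\epsilon/2)$-dense layer of dimension $n$. It is also an $n$-expander, and
\[
|\K|\ge2^{\epsilon n/2}\ge|P|^2\ge n^{22+12r}|P|.
\]
The longest ear of $P$ has at least $(|P|-|P_0|)/r\ge n^7$ edges. Claim c, with $\epsilon/2$ in place of
$\epsilon$, embeds $P$ in $\K$. The embedding preserves the sides on $P'$, and hence on the ears.
\end{proof}

\section{Proof of the main theorem}

Call a family {\em central} if all its members have size within $\sqrt{n\ln n}$ of $n/2$.
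By Hoeffding's inequality, at most $2^{n+1}/n^2=o(M)$ subsets of $[n]$ fail this condition.

Take a uniformly random full chain in $2^{[n]}$. For a family $\K$, let $X$ be the number of its members
on the chain, and put
\[
h(\K)=\E X=\sum_{A\in\K}\binom n{|A|}^{-1}\ge\frac{|\K|}M,
\qquad p(\K)=\E\binom X2.
\]
Thus $h(\K)$ is the Lubell value. Since $X-\binom X2\le1$, and this difference is $0$ when $X=0$,
\begin{equation}\label{hit}
\Pr(\mbox{the chain meets }\K)\ge h(\K)-p(\K).
\end{equation}

The first lemma finds a dense layer when $p(\K)$ is not negligible. Its treatment of distant pairs
adapts an argument of Griggs and Lu \cite{GriLu}; see also \cite[Lemma 3.3]{Lu}. Write $K_{s,s}$ for the complete bipartite poset with
$s$ elements on each side.

\begin{lemma}\label{pairs}
For every $\epsilon>0$ and integer $b\ge1$ there is $\epsilon'>0$ such that the following holds for large $n$.
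If $\K$ is central and $p(\K)>\epsilon h(\K)$, then $\K$ has as a subposet either $K_{n^b,n^b}$ or an
$\epsilon'$-dense layer of dimension at least $\sqrt n$.
\end{lemma}

\begin{proof}
Suppose that $\K$ is $K_{n^b,n^b}$-free. Then every set $S$ has fewer than $n^b$ proper subsets in $\K$, or
fewer than $n^b$ proper supersets in $\K$.

Fix $\ell\ge\ell_1:=2b+4$. Consider members $A\subset B$ of $\K$ on the chain with $|B|-|A|=\ell$, and let $S$ be the set of size
$|A|+\lfloor\ell/2\rfloor$ on the chain. If $S$ has few subsets, condition on $B$ and $S$ and then reveal $A$.
Otherwise condition on $A$ and $S$ and then reveal $B$. By centrality, each of the fewer than $n^b$ candidates
occurs with conditional probability at most $\binom{\lceil n/3\rceil}{b+2}^{-1}$. Summing over $\ell$, these pairs contribute at most
\[
2n^{b+1}\binom{\lceil n/3\rceil}{b+2}^{-1}h(\K)=O(h(\K)/n)
\]
to $p(\K)$. So the pairs with $\ell<\ell_1$ contribute more than $\epsilon h(\K)/2$.

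Let $\K_a$ be the part of $\K$ in level $a$, and put $\epsilon'=\epsilon/(4\ell_1)$. The sum of
$h(\K_a\cup\K_{a+\ell})$ over all $a$ and $1\le\ell<\ell_1$ is at most $2\ell_1h(\K)$. Hence some
$\K'=\K_a\cup\K_{a+\ell}$ with $\ell<\ell_1$ satisfies $p(\K')>\epsilon'h(\K')$.

Put $j=\lceil\sqrt n\rceil$. Choose uniformly at random disjoint sets $Z,Z_1,\ldots,Z_{2j}$ with $|Z|=a-j\ell$ and
$|Z_i|=\ell$. The sets $Z\cup\bigcup_{i\in J}Z_i$, for $J\subseteq[2j]$, form a copy of $Q_{2j}$. Let $\Gamma$ be its
subgraph induced by $\K'$, which lies in the levels $|J|=j$ and $|J|=j+1$. Each edge between these two levels is a uniformly random
comparable pair of sets of sizes $a$ and $a+\ell$. Therefore
\[
\E|E(\Gamma)|=j\binom{2j}jp(\K'),\qquad \E|V(\Gamma)|\le\binom{2j}jh(\K').
\]
For some choice, $|E(\Gamma)|>\epsilon'j|V(\Gamma)|$. Then $\Gamma$ is an $\epsilon'$-dense layer of dimension $2j$.
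\end{proof}

Small components are handled through their convex hulls
\[
\Ha(\K)=\{S: A\subseteq S\subseteq B\mbox{ for some }A,B\in\K\}.
\]
Galliano and Kang \cite{GalKan} also pass to convex components before counting chains.

\begin{lemma}\label{hull}
Let $n$ be large and $\mu\ge\sqrt n$. If $\K$ is central and $|\K|\le2^{n-\mu}$, then
\[
\Pr(\mbox{the chain meets }\Ha(\K))\ge\frac{\mu}{n+1}\cdot\frac{|\K|}M.
\]
\end{lemma}

\begin{proof}
Assume that $\K$ is nonempty, so that $\mu\le n$, and put $\Ha=\Ha(\K)$. If $|\Ha|>2^n/e$, then $\Ha$ has density more than $1/e$ in some level.
The probability is then at least $1/e\ge|\K|/M$.

Otherwise, as $x\log(2^n/x)$ increases on $(0,2^n/e]$, inequality \eqref{iso} gives
$|\partial\Ha|\ge\mu|\K|$. A chain that meets $\Ha$ meets it in an interval containing neither $\emptyset$ nor
$[n]$, so it uses exactly two edges of $\partial\Ha$. An edge between levels $i$ and $i+1$ lies on the chain with
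probability
\[
\frac1{n\binom{n-1}i}\ge\frac1{\lceil n/2\rceil M}\ge\frac2{(n+1)M}.
\]
Summing over $\partial\Ha$ proves the lemma.
\end{proof}

For the lower bound we need a large family whose components have at most $2^{n-m}$ members. The unions of
parallel subcubes in \cite{GalKan} have size about $\sqrt{n/m}\,M$, which is not enough. We let the free
directions vary from one component to another. The construction is in the spirit of Talagrand's random
monotone sets \cite{Tal}.

\begin{lemma}\label{lower}
Let $m$ be an integer with $\sqrt n\le m\le n$, and put $\eta=(n/m^2)^{1/3}$. There is a family
$\F\subseteq2^{[n]}$ whose components have at most $2^{n-m}$ members and
\[
|\F|\ge(1-O(\eta))\frac nm\,M,
\]
where the implied constant is absolute.
\end{lemma}

\begin{proof}
Put $\lambda=1+\eta\le2$. For every $m$-set $W\subseteq[n]$ and every integer $j\le m$, place independently a Poisson
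number of {\em marks} on the pair $(W,j)$, with mean $c\lambda^j$. The constant $c>0$ is chosen below. The total mean is finite.
A set $A$ {\em sees} a mark on $(W,j)$ if $|A\cap W|\ge j$. Let $\F$ consist of the sets $A$ that see exactly one
mark and satisfy $|A\cap W|=j$ for that mark.

If $A\subset B$ are in $\F$, then $B$ sees the mark of $A$. So they have the same mark, and
$A\cap W=B\cap W$. Thus all members of a component have the same mark and the same intersection with its $m$-set.
This proves the bound on the components.

If $|A|=i$, then the number of marks seen by $A$ is Poisson with mean
\[
y_i=\frac{c\lambda}{\eta}\sum_W\lambda^{|A\cap W|}.
\]
The marks with $|A\cap W|=j$ account for a fraction $\eta/\lambda$ of this mean. Hence
\begin{equation}\label{prob}
\Pr(A\in\F)=\frac\eta\lambda\,y_ie^{-y_i}.
\end{equation}
Choose $c$ so that $y_{i_0}=1$, where $i_0=\lfloor n/2\rfloor$.

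For $i<n$, choose $W$ with probability proportional to $\lambda^{|A\cap W|}$. Let $\alpha$ be the probability that $W$
contains a given element outside $A$, and $\beta$ the probability that it contains a given element of $A$.
Exchanging the two elements shows that $\alpha\le\beta\le\lambda\alpha$. Also $i\beta+(n-i)\alpha=m$. Thus
$m/(\lambda n)\le\alpha\le m/n$, and this is also true when $i=0$. Since $y_{i+1}/y_i=1+\eta\alpha$, we obtain
\begin{equation}\label{ratio}
e^\theta\le\frac{y_{i+1}}{y_i}\le1+\frac{\eta m}n,\qquad\mbox{where }\theta=\frac{\eta m}{4n}.
\end{equation}
By \eqref{prob} and the upper bound in \eqref{ratio},
\[
\Pr(A\in\F)\ge\frac n{\lambda m}(y_{i+1}-y_i)e^{-y_i}
\ge\frac n{\lambda m}\left(e^{-y_i}-e^{-y_{i+1}}\right).
\]

Let $\xi$ be exponential with mean $1$. Put $\kappa=i$ if $y_i\le\xi<y_{i+1}$, put $\kappa=-1$ if $\xi<y_0$, and put
$\kappa=n$ if $\xi\ge y_n$. The last parenthesis equals $\Pr(\kappa=i)$. We have $\Pr(\xi<y)\le y$ and
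$\Pr(\xi\ge y)\le1/y$, so the lower bound in \eqref{ratio} gives $\Pr(|\kappa-i_0|>a)\le2e^{-\theta a}$ for all integers $a\ge0$.
Consequently,
\[
\E(\kappa-i_0)^2=O(\theta^{-2})=O(\eta n).
\]
Multiplying ratios of consecutive binomial coefficients gives $\binom ni\ge M(1-4(i-i_0)^2/n)$. The right side
is nonpositive for $i=-1$ and $i=n$. Therefore
\[
\E|\F|\ge\frac{nM}{\lambda m}\left(1-\frac4n\E(\kappa-i_0)^2\right)\ge(1-O(\eta))\frac nm\,M,
\]
and some outcome has the required size.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $m/\sqrt n\to\infty$. Fix $0<\epsilon<1$ and let $\F$ be $P$-free. Discard the $o(M)$
members whose sizes are not central, and apply Lemma \ref{split}. We obtain $\F'\subseteq\F$ with
$|\F'|\ge(1-1/n)|\F|-o(M)$ whose components are $n$-expanders. Put
\[
\mu=m-(22+12r)\log n=(1-o(1))m.
\]
Call a component {\em large} if it has at least $2^{n-\mu}=n^{22+12r}|P|$ members.

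\smallskip
{\bf Claim e:} If $n$ is large, every large component $\K$ satisfies $p(\K)\le\epsilon h(\K)$.

Let $C$ be the constant in $(A_r)$ for $\frac12$-dense layers, and put $d=\lceil C\log n\rceil$. Fix an integer
$b\ge C+1$. The two middle levels of $Q_d$ form a $\frac12$-dense layer, which is contained in $K_{n^b,n^b}$. Since $\K$ is
$P$-free, $(A_r)$ shows that it is $K_{n^b,n^b}$-free. If $p(\K)>\epsilon h(\K)$, Lemma \ref{pairs} now gives an
$\epsilon'$-dense layer in $\K$ of dimension at least $\sqrt n$, where $\epsilon'$ does not depend on $n$.
Applying $(A_r)$ with $\epsilon'$ gives a copy of $P$, a contradiction. This proves Claim e.

\smallskip
Use \eqref{hit} and Claim e for the large components, and Lemma \ref{hull} for the others. For every component $\K$ of $\F'$ we get
\[
\Pr(\mbox{the chain meets }\Ha(\K))\ge(1-\epsilon)\frac\mu{n+1}\cdot\frac{|\K|}M.
\]
These events are disjoint. Indeed, if a chain met the hulls of two components, then a member of one component would be contained in a
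member of the other. Summing over the components gives
\[
|\F'|\le\frac{n+1}{(1-\epsilon)\mu}\,M.
\]
Since $\epsilon$ is arbitrary, the upper bound follows.

Now let $P$ be connected. Apply Lemma \ref{lower} with the integer $m'=\lfloor m\rfloor+1\le n$. The components of the resulting
family have at most $2^{n-m'}<|P|$ members, so the family is $P$-free. Its size is at least $(1-o(1))nM/m$.

Finally, suppose that $m\le C\sqrt n$. Apply Lemma \ref{lower} with $m'=\lceil C'\sqrt n\rceil$, where $C'>C$ is a
sufficiently large constant. For large $n$ this gives a $P$-free family of size at least $nM/(2m')=\Omega(2^n)$.
The upper bound $2^n$ is trivial.
\end{proof}

\end{document}
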